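\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\sech}{sech}
\newcommand{\wb}{\omega_{\mathrm b}}
\newcommand{\eps}{\varepsilon}

\title{A threshold law for the interaction of moving discrete breathers with vacancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider vacancies in a Frenkel--Kontorova chain with Morse interaction. Simulations [Cuevas \emph{et al.}, Physica D 216, 115 (2006)] indicate that a moving breather may need a minimal translational energy $K_{\min}$ to displace a vacancy. We prove that a sharp threshold exists and compute it, for breather frequencies $\wb$ near the phonon band and Morse parameters $b$ near the value $b_c$ at which the pinned vacancy disappears. It is proportional to $(b-b_c)/\sqrt{1-\wb^2}$, with a coefficient determined by the linear modes. Below the threshold the breather is reflected and the vacancy stays in place. Above it a double vacancy splits, without the help of any vacancy breather.
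\end{abstract}

\noindent\emph{Keywords:} Discrete breathers; Mobile breathers; Vacancies; Depinning threshold.

\section{Introduction}

Discrete breathers are localized periodic vibrations of nonlinear lattices \cite{MA}. When suitably perturbed they can travel long distances \cite{CAT}. Such moving breathers (MBs) have been proposed as a cause of defect migration in irradiated crystals \cite{SAR}.

Cuevas \emph{et al.} \cite{C03,C06} tested this idea in a Frenkel--Kontorova chain. In some parameter ranges they found numerically that a vacancy moves only if the translational energy of the MB exceeds a value $K_{\min}$. They correlated the absence of this threshold with the presence of unstable vacancy breathers (VBs), which are breathers centered next to the vacancy. Later work includes simulations for interstitials \cite{C09} and for iron \cite{Ter}, and a statistical rate theory \cite{DSA}. For a kink pinned by an impurity in a continuous medium, Ferracin \emph{et al.} \cite{Fer} derived a reduced model in which phonons exert a quadratic force, with a static part, on the localized mode. To our knowledge there is neither a formula for $K_{\min}$ nor a proof that such a threshold exists.

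This paper gives both for breathers of small amplitude. The main result is the law \eqref{law}, proved from the full lattice equations. The mechanism is a static force of the kind appearing in \cite{Fer}. The result covers the double vacancy of \cite{C06} and all longer vacancies at the same coupling. It also covers the unpinning of a single vacancy at strong coupling.

\section{The model}

We use the Hamiltonian of \cite{C06} on an infinite chain:
\[
H=\sum_n \tfrac12\dot x_n^2+V(x_n)+W(x_n-x_{n-1}),\quad
V(x)=\frac{1-\cos2\pi x}{4\pi^2},\quad
W(1+d)=\frac{C}{2b^2}(e^{-bd}-1)^2 .
\]
Put $s=V'$ and $f(d)=W'(1+d)$. With $y=e^{-bd}$,
\[
f=\frac Cb\,y(1-y),\qquad f'=Cy(2y-1),\qquad f''=Cb\,y(1-4y).
\]
Thus $f$ is increasing and concave for $bd\le\ln2$. For $d\ge0$ we have $f\le\min\{Cd,C/(4b)\}$ and $-C/8\le f'\le C$.

Let $m$ consecutive wells be empty. Number the particles on the left ($-$) and on the right ($+$) by $n\ge0$, starting next to the vacancy. Let $u_n^\pm$ be their displacements \emph{towards} it. Then
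\begin{equation}\label{dyn}
\ddot u_n^\pm=-s(u_n^\pm)+f(u_{n-1}^\pm-u_n^\pm)-f(u_n^\pm-u_{n+1}^\pm),
\qquad u_{-1}^\pm:=m-u_0^\mp .
\end{equation}
We write $u=(u^-,u^+)$, $u^\sharp=(u^+,u^-)$, and $\|\cdot\|$ for the $\ell^2$ norm.

For a symmetric equilibrium $u^\pm=a$, set $d_{-1}=m-2a_0$, $d_n=a_n-a_{n+1}$ for $n\ge0$, and
\[
y_n=e^{-bd_n},\qquad p_n=f(d_n),\qquad k_n=f'(d_n),\qquad c_n=\cos2\pi a_n .
\]
The equilibrium equations and the Hessian $L$ of the potential energy are
\begin{gather}
s(a_n)=p_{n-1}-p_n\qquad(n\ge0),\label{eq}\\
\langle v,Lv\rangle=k_{-1}(v_0^-+v_0^+)^2+\sum_{\pm,\,n\ge0}\big[c_n(v_n^\pm)^2+k_n(v_n^\pm-v_{n+1}^\pm)^2\big].\notag
\end{gather}
Let $L_s$ and $L_a$ be the restrictions of $L$ to symmetric and antisymmetric vectors. We call $a$ a \emph{marginal vacancy}, and denote its value of $b$ by $b_c$, if:
\begin{itemize}
\item[(M1)] $a_n$ decreases strictly and exponentially to $0$, $a_0<\frac12$, $a_1<\frac14$, $k_{-1}<0<k_n$ for $n\ge0$, and the lowest eigenvalue of $L_s$ is $0$;
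\item[(M2)] $\pi\sin2\pi a_0+2\min\{f''(d_{-1}),0\}>0$;
\item[(M3)] $\sum_{j\ge0}k_j^{-1}\sum_{n>j}(1-c_n)<1$.
\end{itemize}
For $b$ slightly above $b_c$ there is a stable equilibrium $a^b$ near $a$ (Section 4).

Let $\eps=\sqrt{1-\wb^2}$ be small, and put $X=\eps n/\sqrt C$ and $T=\eps^2t$. Given a Schwartz function $\Psi_0$ on $X\ge0$ that vanishes near $0$, we launch the packet
\begin{equation}\label{data}
u_n^-(0)+i\dot u_n^-(0)=a_n^b+\frac{2\eps}{\pi}\Psi_0(X),\qquad u^+(0)=a^b,\quad \dot u^+(0)=0 .
\end{equation}
Arbitrary errors of norm $O(\eps^{7/2})$ may be added. Let $\Psi$ be the solution, odd in $X$, of
\begin{equation}\label{nls}
i\Psi_T+\tfrac12\Psi_{XX}+|\Psi|^2\Psi=0,\qquad \Psi(X,0)=\Psi_0(X)\quad(X\ge0).
\end{equation}
Small breathers have the solitons of \eqref{nls} as envelopes (see \cite{BPP} for stationary ones). Accordingly, by an MB we mean \eqref{data} with
\begin{equation}\label{mb}
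\Psi_0=\kappa(X)\sech(X-X_0)\,e^{i\vartheta-i\xi X},\qquad \xi>0,
\end{equation}
where $\kappa$ is smooth, equal to $0$ for $X\le1$ and to $1$ for $X\ge2$. To leading order its rest frequency is $\wb$, its energy is $E_b=4\sqrt C\eps/\pi^2$, its effective mass is $E_b/C$, and its speed is $\sqrt C\eps\xi$. We define its translational energy as half the mass times the squared speed:
\[
K=2\sqrt C\,\xi^2\eps^3/\pi^2 .
\]
In \cite{C06} the translational energy is instead estimated by the energy of the kick that starts the breather.

\section{Interaction of moving breathers with a vacancy}

A marginal vacancy determines three positive constants $\alpha,\beta,\gamma$, given explicitly in \eqref{const}. Put
\begin{equation}\label{law}
\boxed{\,K_{\min}=\frac{C^{3/2}\alpha}{4\gamma}\;\frac{b-b_c}{\sqrt{1-\wb^2}}\,}
\end{equation}

\begin{theorem}\label{main}
A marginal vacancy exists if $C=\frac12$ and $m\ge2$, and for each $m\ge1$ if $C$ is large enough. Take any marginal vacancy, fix $\Delta,\xi>0$, and let $b=b_c+\Delta\eps^4$, so that $K/K_{\min}$ does not depend on $\eps$. For every sufficiently large $X_0$ and every $\vartheta$, the MB behaves as follows as $\eps\to0$.
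\begin{itemize}
\item[(a)] If $K<K_{\min}$, it is reflected and the vacancy stays in place. For every fixed $T_1$, uniformly in $n$ and $0\le t\le T_1/\eps^2$,
\begin{equation}\label{refl}
u_n^-=a_n+\frac{2\eps}\pi\operatorname{Re}\big(\Psi(X,T)e^{-it}\big)+O(\eps^2),\qquad u_n^+=a_n+O(\eps^2).
\end{equation}
\item[(b)] If $K>K_{\min}$, the vacancy is unpinned. Within a time $O(\eps^{-2})$ both adjacent particles move towards it by at least a positive distance independent of $\eps$.
\item[(c)] If $K>K_{\min}$ and the vacancy is the one constructed for $C=\frac12$, $m\ge2$, both adjacent particles cross into the empty wells while all others remain in their own. For $m=2$ the vacancy thus splits, one half moving backwards and the other forwards.
\end{itemize}
\end{theorem}

Parts (a) and (b) come from a criterion that holds for every packet.

\begin{theorem}\label{gen}
For a marginal vacancy, $b=b_c+\Delta\eps^4$ and any data \eqref{data}, let
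\[
\Lambda_0(T)=\alpha\Delta-\frac{2\gamma}{\pi^2C}\,|\Psi_X(0,T)|^2 .
\]
If $\Lambda_0>0$ on $[0,T_1]$, then \eqref{refl} holds. If $\Lambda_0<0$ somewhere in $[0,T_1]$, then for small $\eps$ the vacancy is unpinned before $t=T_1/\eps^2$.
\end{theorem}

The lowest linear vacancy mode of $a^b$ has a frequency $\Omega$ with $\Omega^4\sim4\alpha\beta(b-b_c)$. So \eqref{law} can also be written
\[
K_{\min}\sim\frac{C^{3/2}}{16\beta\gamma}\,\frac{\Omega^4}{\sqrt{1-\wb^2}} .
\]
This threshold has order $\eps^3$, far above the static barrier, which has order $\eps^6$. Some closeness to a degenerate equilibrium is unavoidable for small breathers: an energy $O(\eps)$ cannot take the chain out of a fixed nondegenerate minimum.

Sections 4 and 5 prove Theorem \ref{gen} and parts (a) and (b). Sections 6 and 7 prove existence and part (c).

\section{Vacancy modes and vacancy breathers}

Let $a$ be marginal. Then $L_s$ and $L_a$ are half-line Jacobi operators whose coefficients converge exponentially. Their continuous spectrum is $[1,1+4C]$, and they have finitely many eigenvalues, none embedded \cite{Tes}. Also $L\le1+4C$.

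Let $\phi$ be the symmetric null vector of $L$, with $\|\phi\|=1$. Being a ground state, it can be taken positive. It decreases, since $k_n(\phi_n-\phi_{n+1})=\sum_{j>n}c_j\phi_j>0$. As $k_{-1}<0$, we have $L_a>0$. Hence the other normalized eigenvectors $\phi^j$ have eigenvalues $\Omega_j^2\in(0,1)$. We put $\phi^0=\phi$.

\begin{lemma}\label{edge}
Neither $L\psi=\psi$ nor $L\psi=(1+4C)\psi$ has a nonzero bounded solution.
\end{lemma}
\begin{proof}
Treat $L_s$ and $L_a$ separately, with $\hat k=2k_{-1}$ and $\hat k=0$ respectively. A nonzero bounded solution of the first equation can be normalized by $\psi_n\to1$. Then
\[
k_j(\psi_{j+1}-\psi_j)=\sum_{n>j}(1-c_n)\psi_n .
\]
By (M3) and downward induction, $0<\psi_j<\psi_{j+1}\le1$. This contradicts the equation at $n=0$, which reads $k_0(\psi_1-\psi_0)=(c_0-1+\hat k)\psi_0<0$.

For the second equation write the solution as $(-1)^n\psi_n$ with $\psi_n\to1$. Then
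\[
k_j(\psi_j-\psi_{j+1})=\sum_{n>j}(1-c_n+4C-2k_{n-1}-2k_n)\psi_n,
\]
so $\psi_0>\psi_1>0$. This contradicts $k_0(\psi_1-\psi_0)=(1-c_0+4C-2k_0-\hat k)\psi_0>0$.
\end{proof}

It follows that there is a unique solution of $L\chi=\chi$ of the form
\[
\chi=(n+\nu,\ \nu')+r ,
\]
with constants $\nu,\nu'$ and exponentially decaying $r$.

Put $v=u-a$ and $\delta=b-b_c$, and write \eqref{dyn} as $\ddot v+Lv=N(v)$. Summation by parts shows that the leading terms of $\langle\phi,N(v)\rangle$ are $-\alpha\delta+\mathcal B(v)$, where
\[
\mathcal B(v)=\phi_0f''(d_{-1})(v_0^-+v_0^+)^2+\sum_{\pm,\,n\ge0}\Big[\pi\phi_n\sin(2\pi a_n)(v_n^\pm)^2-\tfrac12f''(d_n)(\phi_n-\phi_{n+1})(v_n^\pm-v_{n+1}^\pm)^2\Big].
\]
The constants of Section 3 are
\begin{equation}\label{const}
\alpha=\frac2{b_c}\sum_{n\ge0}(\phi_n-\phi_{n+1})\,(p_{-1}-p_n+d_nk_n-d_{-1}k_{-1}),\qquad
\beta=\mathcal B(\phi),\qquad\gamma=\mathcal B(\chi).
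\end{equation}
Here we used $b\,\partial_bf=d\,f'-f$. Every term of $\alpha$ is positive, and (M2) gives $\beta,\gamma>0$.

Lyapunov--Schmidt reduction now shows that $b_c$ is a nondegenerate saddle-node point. For small $\delta>0$ the nearby equilibria are
\[
a\mp\sqrt{\alpha\delta/\beta}\;\phi+O(\delta).
\]
The upper sign gives the stable one, $a^b$. Its lowest eigenvalue is $\Omega^2\sim2\sqrt{\alpha\beta\delta}$, and the two energies differ by $O(\delta^{3/2})$.

Fix $w_n=e^{-\sigma n}$ with $\sigma>0$ so small that $a$, $r$ and all $\phi^j$ are $O(w_n^4)$. Set $\|v\|_-=\|wv\|$ and $\|v\|_+=\|v/w\|$. Let $P_c$ project onto the continuous spectrum of $L$.

\begin{lemma}\label{kato}
If $R=P_cR$ and $\ddot R+LR=P_c(F_1+F_2)$, then, with a constant independent of $t$,
\[
\sup_{[0,t]}\big(\|R\|+\|\dot R\|\big)+\Big(\int_0^t\|R\|_-^2\Big)^{1/2}
\lesssim\|R(0)\|+\|\dot R(0)\|+\Big(\int_0^t\|F_1\|_+^2\Big)^{1/2}+\int_0^t\|F_2\| .
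\]
\end{lemma}
\begin{proof}
The Green function of $L_s$ or $L_a$ is the product of the regular and the Jost solution, divided by their Wronskian \cite{Tes}. The Wronskian does not vanish inside the band, and by Lemma \ref{edge} it does not vanish at the edges. So $w(L-\omega^2)^{-1}P_cw$ is uniformly bounded for nonreal $\omega$.

The rest is Kato's smoothing argument \cite{Kato}. Plancherel's theorem in time bounds the contribution of $F_1$ to $\int\|R\|_-^2$. It also gives $\int\|e^{it\sqrt L}P_cv\|_-^2\,dt\lesssim\|v\|^2$. This inequality handles the initial data and, by Duhamel's formula, $F_2$. Its dual bounds the contribution of $F_1$ to the supremum.
\end{proof}

Lemma \ref{edge} also excludes small VBs. By a VB we mean a nonconstant periodic solution whose largest speed is attained at a particle adjacent to the vacancy. A related statement for continuous Klein--Gordon equations is proved in \cite{KM}.

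\begin{proposition}\label{novb}
Let $C=\frac12$. There is $\eta_0>0$ such that, for $|b-b_c|+|\omega-1|<\eta_0$, no VB of frequency $\omega$ satisfies $\sup_{n,t}|u-a|<\eta_0$.
\end{proposition}
\begin{proof}
Otherwise take a sequence of VBs with $\eta_0\to0$. The functions $\dot u/\sup|\dot u|$ solve the linearized equations. A subsequence converges sitewise to a bounded, nonzero, $2\pi$-periodic solution of $\ddot v+Lv=0$ with zero mean. Its $l$-th Fourier coefficient is a bounded solution of $L\psi=l^2\psi$. This vanishes for $|l|=1$ by Lemma \ref{edge}, and for $|l|\ge2$ because $L\le3$, a contradiction.
\end{proof}

The colliding solution stays within $O(\eps)$ of $a$ at every site until it has passed the saddle (Step 5 below). In this regime, therefore, no VB serves as the intermediate structure suggested in \cite{C06}.

\section{Reflection and unpinning}

We prove Theorem \ref{gen}. The envelope approximation follows the usual scheme \cite{KSM}, and the separation of localized modes from radiation is in the spirit of \cite{SW}. Put $\mu=\eps^2$. Throughout, $0\le t\le T_1/\mu$.

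Let $N_0$ be the nonlinearity of two perfect half-chains:
\[
N_0(v)_n=v_n-s(v_n)+\tilde f(v_{n-1}-v_n)-\tilde f(v_n-v_{n+1}),\qquad\tilde f(d)=f(d)-Cd,
\]
where the first $\tilde f$ is omitted at $n=0$. Since $a$ decays exponentially,
\begin{equation}\label{loc}
\|N(v)-N_0(v)\|_+\lesssim\delta+\|v\|_-^2 .
\end{equation}

\paragraph{Step 1: the reflected wave.}
Replace the datum in \eqref{nls} by $\Psi_0(X-\eps\nu/\sqrt C)$. This changes $\Psi$ by $O(\eps)$ in every Sobolev norm. Put $B(T)=\Psi_X(0,T)/(\pi\sqrt C)$, and let $\Phi$ solve
\[
i\Phi_T+\tfrac12\Phi_{XX}=0\quad(X>0),\qquad\Phi(0,T)=B(T),\qquad\Phi(X,0)=0 .
\]
The function $B$ is smooth and vanishes to all orders at $T=0$. Subtracting $(1-\kappa)B$ and differentiating in $T$ therefore bounds all Sobolev norms of $\Phi$. With $D=\nu'\Phi_X(0,T)/\sqrt C$ and $g_n=1-\kappa(\eps n)$, define
\begin{gather*}
Z^e=\Big(\frac\eps\pi\Psi+\eps^3\nu'Dg_n,\ \ \eps^2\nu'\Phi+\eps^3\nu Dg_n\Big),\qquad Z=Z^e+\eps^2Br+\eps^3Dr^\sharp,\\
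z=Ze^{-it}-\frac{\eps^3}{12\pi}(\Psi^3,0)\,e^{-3it}+\text{c.c.}
\end{gather*}
Here $\Psi$ is evaluated at $\eps(n+\nu)/\sqrt C$ and $\Phi$ at $\eps n/\sqrt C$. Since $\Psi$ is odd, Taylor's formula gives
\begin{equation}\label{inner}
Z=\mu Y+O\big(\eps^4(1+n)^3\big),\qquad Y=B\chi+\eps D\chi^\sharp .
\end{equation}
In particular $\langle\phi^j,z\rangle=O(\mu^2)$, because $\chi$ and $\chi^\sharp$ are orthogonal to every eigenvector. We claim that
\begin{equation}\label{res}
\ddot z+Lz-N_0(z)=G_1+G_2,\qquad\|G_1\|_+\lesssim\eps^4,\quad\|G_2\|\lesssim\eps^{9/2}.
\end{equation}
Indeed $(L-1)Z=(L-1)(Z-\mu Y)$, and $Z-\mu Y$ is $Z^e$ minus its affine Taylor part. So $(L-1)Z$ equals $-C$ times the second difference of $Z^e$, up to an exponentially localized $O(\eps^4)$. The slow time derivatives of $\eps^2Br+\eps^3Dr^\sharp$, the nonlinear terms containing $r$, and the omitted $\tilde f$ are errors of the same kind.

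In the bulk, the equations for $\Psi$ and $\Phi$ cancel the first harmonic through order $\eps^4$. The third harmonic in $z$ cancels the term $\frac{2}{3\pi}\eps^3\Psi^3e^{-3it}$ of $N_0(z)$. What remains, including the differences of $\tilde f$, is $\eps^5$ times square-integrable profiles in $\eps n$. This proves \eqref{res}.

\paragraph{Step 2: radiation and stiff modes.}
Put $q=\langle\phi,v\rangle$, $\zeta_j=\langle\phi^j,v\rangle$ for $j\ge1$, and $R=P_c(v-z)$. At $t=0$,
\[
q=-\mu\sqrt{\alpha\Delta/\beta}+O(\mu^{7/4}),\qquad \dot q,\ \zeta,\ \dot\zeta=O(\mu^{7/4}),\qquad\|R\|+\|\dot R\|=O(\mu^{5/4}).
\]
Fix a large $M$ and work on the maximal interval on which
\begin{equation}\label{boot}
|q|\le M\mu,\qquad|\dot q|\le M^2\mu^{3/2},\qquad\|R\|+|\zeta|\le\mu .
\end{equation}
Constants in $O(\cdot)$ may depend on $M$. On this interval $\|v\|_-$ and $\|v-z-R\|_+$ are $O(\mu)$. Hence $\ddot q=\langle\phi,N(v)\rangle=O(\mu^2)$.

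Both $z_n^2$ and $z_n-z_{n+1}$ are $O(\mu)$, so $N_0$ has Lipschitz constant $O(\mu)$ within a distance $O(\mu)$ of $z$. By \eqref{loc} and \eqref{res}, $R$ satisfies the equation of Lemma \ref{kato} with
\[
\|F_1\|_+\lesssim\mu^2,\qquad \|F_2\|\lesssim\mu\|R\|+\mu^{9/4}.
\]
That lemma and Gronwall's inequality give
\begin{equation}\label{R}
\|R\|+\|\dot R\|+\Big(\int\|R\|_-^2\,dt\Big)^{1/2}\lesssim\mu^{5/4},\qquad\text{hence}\quad\int\mu\|R\|_-\,dt\lesssim\mu^{7/4}.
\end{equation}

By \eqref{inner}, $v$ equals $q\phi+\mu(Ye^{-it}+\text{c.c.})$ up to $O(|\zeta|+\|R\|_-+\mu^2)$ in the norm $\|\cdot\|_-$. Thus, for each $j\ge0$,
\begin{equation}\label{force}
\langle\phi^j,N(v)\rangle=\sum_{|l|\le2}h_le^{ilt}+O\big(\mu|\zeta|+\mu\|R\|_-+\mu^3\big).
\end{equation}
The coefficients $h_l$, which depend on $j$, are quadratic in $(q,\mu Y,\mu\bar Y)$, apart from a multiple of $\delta$ in $h_0$. So
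\[
h_l=O(\mu^2),\qquad \dot h_l=O(\mu^{5/2}),\qquad \ddot h_l=O(\mu^3).
\]
For $j\ge1$ the expression \eqref{force} equals $\ddot\zeta_j+\Omega_j^2\zeta_j$, and $\Omega_j$ is not an integer. Two integrations by parts in Duhamel's formula show that the sum over $l$ contributes $O(\mu^2)$. Then \eqref{R} and Gronwall's inequality give
\begin{equation}\label{zeta}
|\zeta|+|\dot\zeta|\lesssim\mu^{7/4}.
\end{equation}
In particular the last bound in \eqref{boot} is never attained.

\paragraph{Step 3: the soft mode.}
For $j=0$ the expression \eqref{force} equals $\ddot q$, and its error term has $L^1$ norm $O(\mu^{7/4})$. Moreover $h_0=\beta q^2-\mu^2\Lambda(T)$, where
\[
\Lambda=\alpha\Delta-2\gamma|B|^2+O(\eps)=\Lambda_0+O(\eps)
\]
has bounded derivatives. We remove the oscillating terms by setting
\[
\mu Q=q+\sum_{l\ne0}\frac{h_l}{l^2}e^{ilt},\qquad
\mu^{3/2}P=\dot q-\sum_{l\ne0}\Big(\frac{h_l}{il}+\frac{\dot h_l}{l^2}\Big)e^{ilt}.
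\]
In the time $\tau=\eps t\le T_1/\eps$, differentiation gives
\begin{equation}\label{soft}
Q'=P+O(\eps^2),\qquad P'=\beta Q^2-\Lambda(\eps\tau)+\eta(\tau),\qquad\int|\eta|\,d\tau\lesssim\sqrt\eps .
\end{equation}

\paragraph{Step 4: below the threshold.}
Suppose that $\Lambda_0>0$ on $[0,T_1]$. Put
\[
Q_*=-\sqrt{\Lambda/\beta},\qquad x=Q-Q_*,\qquad
I=\tfrac12(P-\eps\,\partial_TQ_*)^2+\beta|Q_*|x^2-\tfrac13\beta x^3 .
\]
While $x$ is small, $I$ is positive definite, and \eqref{soft} gives $|I'|\lesssim\eps I+(\eps^2+|\eta|)\sqrt I$. Since $I(0)=O(\eps)$, we get $I=O(\eps)$ throughout. For $M>1+\max|Q_*|$, the bounds \eqref{boot} therefore hold up to $T_1/\mu$. So $\|v-z\|=O(\mu)$, which gives \eqref{refl}.

\paragraph{Step 5: above the threshold.}
Suppose that $\Lambda_0<0$ on a closed subinterval of $(0,T_1)$. If \eqref{boot} held through that subinterval, \eqref{soft} would increase $P$ by at least a multiple of $1/\eps$. So the interval of validity of \eqref{boot} ends at an earlier time $t_1$.

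By \eqref{soft},
\[
\big(\tfrac12P^2-\tfrac13\beta Q^3+\Lambda Q\big)'=\eps\Lambda_TQ+P\eta+O(\eps^2).
\]
Hence $|\frac12P^2-\frac13\beta Q^3|\le C_1M$ for small $\eps$, with $C_1$ independent of $M$. For large $M$ this gives $Q>-M/2$ and $|P|<M^2/2$. The exit must therefore occur at $q(t_1)=M\mu$. There $\dot q\ge0$, and the same inequality gives $\dot q^2\ge\beta q^3/2$.

Fix a small $\rho>0$, and continue the solution while $M\mu\le q\le\rho$ and $\|R\|+|\zeta|\le q^{9/8}$. Then $\|v-q\phi\|_-\le C_2(\mu+q^{9/8})$, with $C_2$ independent of $M$. So $\ddot q\ge\beta q^2/2$ if $M$ is large and $\rho$ is small. Consequently
\begin{equation}\label{run}
\dot q\ge\sqrt{\beta/3}\;q^{3/2}.
\end{equation}
This stage thus lasts a time $O(1/\eps)$ and ends before $T_1/\mu$. The forcing in the equations for $R$ and $\zeta$ now has norm $O(q^2)$. By \eqref{R}, \eqref{zeta} and \eqref{run},
\[
\|R\|+|\zeta|\lesssim\mu^{5/4}+\int_{t_1}^tq^2\,dt\lesssim\mu^{5/4}+q^{3/2}.
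\]
This is less than $q^{9/8}/2$ for small $\rho$ and $\eps$. So $q$ reaches $\rho$ at some time $t_2$, and
\begin{equation}\label{exit}
v(t_2)=\rho\phi+O(\rho^{3/2}+\sqrt\eps)\quad\text{in }\ell^2 .
\end{equation}
Since $\phi_0>0$, Theorem \ref{gen} is proved. \qed

\medskip
It remains to evaluate the criterion for an MB. We use the following theorem of Koch and Tataru \cite{KT}. If a solution of \eqref{nls} starts within a small $H^2$ distance $\eta$ of a pure two-soliton, it stays within $O(\eta)$ of some pure two-soliton solution for all $T$. The constants are uniform when the spectral parameters lie in a compact set.

\begin{lemma}\label{slope}
For the datum \eqref{mb}, $\sup_{T\ge0}|\Psi_X(0,T)|\to2\xi$ as $X_0\to\infty$.
\end{lemma}
\begin{proof}
The two-solitons with distinct parameters $\lambda_1,\lambda_2$ are $\sum_{j,k}(A^{-1})_{jk}$, where \cite{ZS,Gor}
\[
A_{jk}=\frac{e^{-\theta_j}+e^{\bar\theta_k}}{\lambda_j+\bar\lambda_k},\qquad\theta_j=\lambda_jX+\tfrac i2\lambda_j^2T+\theta_j^0,\qquad \operatorname{Re}\lambda_j>0 .
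\]
The choice $\lambda_1=\bar\lambda_2=\lambda=1+i\xi$, $\theta_1^0=0$, $\theta_2^0=i\pi$ gives the odd solution
\[
S=i\xi e^{i(1-\xi^2)T/2}\;\frac{e^{\xi T}\lambda^{-1}\sinh\lambda X+e^{-\xi T}\bar\lambda^{-1}\sinh\bar\lambda X}{\cosh^2\xi T+(\xi^2\sinh^2X-\sin^2\xi X)/(1+\xi^2)} .
\]
On $X>0$ it describes a soliton that arrives with velocity $-\xi$ and leaves with velocity $\xi$. Its slope at the origin satisfies
\[
|S_X(0,T)|=2\xi\sech\xi T .
\]
At the time given by $\xi T=\ln(|\lambda|/\xi)-X_0$, and after a constant phase change, $S$ is within $O(e^{-X_0/2})$ in $H^2$ of the odd extension of \eqref{mb}. Shift this time to $0$. By \cite{KT}, $\Psi$ stays within $O(e^{-X_0/2})$ of a two-soliton $\tilde S$.

At $T=0$, both $S$ and $\tilde S$ are the same pair of well separated solitons up to this error. So their amplitudes, velocities, positions and phases differ by $O(e^{-X_0/2})$. At $X=0$ their exponents $\theta_j$ then differ by $O((X_0+T)e^{-X_0/2})$, which is $o(1)$ for $T\le X_0^2$. At later times all $|\operatorname{Re}\theta_j|$ are large at $X=0$, and both slopes are $o(1)$. Since the $H^2$ norm controls the slope, the lemma follows.
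\end{proof}

By Lemma \ref{slope},
\[
\inf_{T\ge0}\Lambda_0\ \longrightarrow\ \alpha\Delta-\frac{8\gamma\xi^2}{\pi^2C}=\alpha\Delta\Big(1-\frac K{K_{\min}}\Big)\qquad(X_0\to\infty).
\]
Together with Theorem \ref{gen}, this proves Theorem \ref{main}(a) and (b).

\section{Single vacancy}

We construct marginal vacancies by continuation in $b$. The first part of the argument holds for all $m$ and $C$.

For large $b$, the implicit function theorem in the variable $ba$ gives a small symmetric equilibrium in the open set
\begin{equation}\label{open}
L_s>0,\qquad|a_n|<\tfrac13,\qquad bd_n<\ln2<bd_{-1}\qquad(n\ge0).
\end{equation}
Continue it as $b$ decreases, for as long as it remains in this set.

Any equilibrium in the closure of \eqref{open} is positive. Otherwise, at the first index of a nonpositive minimum, \eqref{eq} would give $s(a_n)>0$. Hence $p_n=\sum_{j>n}s(a_j)$ satisfies $0<p_n<p_{-1}\le\max f$ for $n\ge0$, which implies $0<bd_n<\ln2$. Also $b\ge(\ln2)/m$, so the continuation stops at some $b_c>0$.

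It is then enough to prove uniform exponential decay and to exclude $a_0=\frac13$ and $bd_{-1}=\ln2$. The decay provides a limit point at $b_c$, and at that point only $L_s>0$ can fail.

Let $C$ be large and $m\ge1$ fixed; the case of interest is $m=1$. Add the conditions $a_0<\frac14$ and $y_{-1}<\frac14$ to \eqref{open}. Testing $L_s\ge0$ on the vector $(1-C^{-1/2})^n$ gives $-2k_{-1}\le2\sqrt C$. Therefore
\[
y_{-1}\le\frac2{\sqrt C},\qquad b\ge\frac{\ln(C/4)}{2m},\qquad p_n\le\frac{2\sqrt C}b .
\]
For $n\ge0$ it follows that $y_n(1-y_n)\le2/\sqrt C$, so $k_n\ge C/2$ and $p_n\ge Cd_n/2$.

Let $r_*=\inf_{n\ge0}p_n/a_n$. Since $s(a_n)\ge a_n/2$,
\[
\frac{a_n}{p_n}=\frac{d_n}{p_n}+\frac{a_{n+1}}{s(a_{n+1})+p_{n+1}}\le\frac2C+\frac1{\frac12+r_*}.
\]
Thus $r_*>0$ and $r_*(r_*+\frac12)\ge C/4$, which gives $r_*\ge\sqrt C/3$. Consequently
\[
a_0\le\frac6b,\qquad a_{n+1}\le\Big(1-\frac1{3\sqrt C}\Big)a_n .
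\]
For large $C$ neither added condition can fail, and (M1) holds at $b_c$. Condition (M2) holds because $y_{-1}<\frac14$. The sum in (M3) is at most $4\pi^2C^{-1}\sum na_n^2=O(a_0^2)$, which tends to $0$ as $C\to\infty$.

\section{Double vacancy}

Now let $C=\frac12$, as in \cite{C06}. The arguments cover every $m\ge2$. The inequality $4y-1\le3y^{4/3}$ gives, for all $b,d>0$,
\begin{equation}\label{f2}
-f''(d)\le\frac{9}{14e\,d}<\frac{0.24}d .
\end{equation}

\begin{lemma}\label{dv}
The continuation ends at a marginal vacancy with
\[
\tfrac14<a_0<0.31,\qquad a_1<0.11,\qquad b_c<0.85,\qquad\phi_1<0.394\,\phi_0 .
\]
\end{lemma}
\begin{proof}
Testing $L_s\ge0$ on the vector $4^{-n}$ gives
\begin{equation}\label{test}
c_0\ge-\tfrac9{16}k_0-\tfrac{41}{480}\ge-\tfrac{11}{30},
\end{equation}
so $a_0<0.31$. From $s(a_{n+1})<p_n\le d_n/2$ we get first $a_1<0.11$, and then $a_{n+1}<a_n/2$.

Suppose that $bd_{-1}=\ln2$. Then
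\begin{equation}\label{infl}
s(a_0)+p_0=p_{-1}=\frac1{8b}=\frac{m-2a_0}{8\ln2}.
\end{equation}
The left side is below $0.32$, which excludes $m\ge3$. For $m=2$ we have $b<0.5023$, so
\[
y_0(1-y_0)=2bp_0\ge\tfrac14-b/\pi>0.09 .
\]
Hence $y_0<0.9$, which gives $k_0<0.36$ and $d_0>\frac73p_0$. Now \eqref{test} gives $a_0<0.3$. Also $p_0=s(a_1)+p_1\le\frac32a_1$, so $a_0=d_0+a_1>3p_0$. But the function $s(x)+x/3-(1-x)/(4\ln2)$ increases on $[0,0.3]$ and is below $-0.001$ at $x=0.3$. This contradicts \eqref{infl}. So (M1) holds at $b_c$.

At $b_c$ we have $k_0(\phi_0-\phi_1)\ge c_1\phi_1$ and $c_1>0.77$. Hence
\[
\frac{\phi_1}{\phi_0}\le\frac{k_0}{k_0+c_1}<0.394,\qquad
c_0=-2k_{-1}-k_0\Big(1-\frac{\phi_1}{\phi_0}\Big)\le\frac18-\frac{k_0c_1}{k_0+c_1}.
\]
From $c_0<\frac18$ we get $a_0>0.23$. Then $1/(8b_c)>s(a_0)>0.1479$, so $b_c<0.85$. It follows that $b_cd_n<0.2635$ and $k_n>0.2$ for $n\ge0$. The bound on $c_0$ now gives $c_0<0$, that is, $a_0>\frac14$. Condition (M2) follows from \eqref{f2}.

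For (M3) we use
\[
1-c_n=2\pi\tan(\pi a_n)s(a_n),\qquad
\frac{p_j}{k_j}=\frac{e^{b_cd_j}-1}{b_c(2-e^{b_cd_j})}<1.64\,d_j ,
\]
and $\tan\pi a_n<3.28\,a_n$ for $n\ge1$. Moreover $\sum_{j\ge0}a_{j+1}d_j\le a_0a_1-a_1^2/2<0.0281$. So the sum in (M3) is less than $2\pi\cdot3.28\cdot1.64\cdot0.0281<0.96$.
\end{proof}

As an illustration, solving \eqref{eq} by hand for $m=2$, with a linear tail beyond $n=3$, gives $a\approx(0.29,\,0.071,\,0.018,\,0.005)$ and $b_c\approx0.506$. The coefficient in \eqref{law} comes out near $0.037$. These approximate values are not used in the proofs. The value of $b_c$ agrees with the loss of the double vacancy near $b=0.5$ reported in \cite{C06}.

\begin{lemma}\label{cross}
Let $b=b_c$ and let $\rho>0$ be small. There are $\eta,\rho',t_*>0$ with the following property. Consider a symmetric solution whose energy per half-chain exceeds that of $a$ by at most $\eta$. Suppose that initially $\|v\|\le2\rho$, $v_0>0$, $q=\rho$ and $\dot q\ge0$. Then $u_0$ reaches $\frac12+\rho'$ within time $t_*$, and until then $|u_n|<\frac12-\rho'$ for $n\ge1$.
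\end{lemma}
\begin{proof}
Put $x=v_0$ and consider the region
\[
0\le x\le\tfrac12-a_0,\qquad v_n\ge-0.27,\quad u_n\le\tfrac12\quad(n\ge1).
\]
We show that the solution leaves it in bounded time, and only through $u_0=\frac12$.

\emph{Energy bounds.} Let $\mathcal V_n$ and $\mathcal W_n$ be the remainders of the first-order Taylor expansions of $V$ at $a_n$ and of $W$ at $1+d_n$. The excess potential energy per half-chain is
\[
U=U_0(x)+\sum_{n\ge1}\mathcal V_n(v_n)+\sum_{n\ge0}\mathcal W_n(v_n-v_{n+1})\le\eta,\qquad U_0=\mathcal V_0(x)+\tfrac12\mathcal W_{-1}(-2x).
\]
In the region, bonds with $n\ge0$ are stretched by at most $0.77<(\ln2)/b_c$, so $\mathcal W_n\ge0$.

For $n\ge1$ and $|u_n|\le\frac12$ we have $\mathcal V_n\gtrsim v_n^2$. Indeed, $\mathcal V_n$ decreases up to $u_n=a_n$, increases up to $u_n=\frac12-a_n$, and then decreases to a value above $0.005$. For $-0.27\le v_n\le0$, the inequality $\cos\theta\ge1-\theta^2/2$ gives the sharper bound
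\[
\mathcal V_n\ge(0.38-1.645\,v_n^2)v_n^2\ge0.26\,v_n^2 .
\]

Next, $\frac12\mathcal W_{-1}\ge-x^2/16$. For $0\le\theta\le1$,
\[
\cos2\pi(a_0+\theta x)\ge\cos2\pi(0.31+0.19\theta)\ge-0.37-1.2\theta,
\]
so $\mathcal V_0\ge-0.385x^2$. Also $\mathcal V_0$ is smallest for $a_0=x=\frac14$, where it equals $1/(4\pi^2)-1/(8\pi)$. Hence
\begin{equation}\label{U0}
U_0\ge-0.45\,x^2,\qquad U_0>-0.0184,\qquad q^2\le\|v\|^2\lesssim x^2+\eta .
\end{equation}

\emph{The other faces cannot be reached.} Let $\eta$ be small. While $q\ge\rho$, \eqref{U0} excludes $x=0$. It also excludes $v_n=-0.27$, since $0.26\cdot0.27^2>0.0189$.

Suppose that $u_n=\frac12$ for some $n\ge1$. Put
\[
\mathcal T(u)=\sum_{j\ge1}V(u_j)+\sum_{j\ge0}W(1+u_j-u_{j+1}),\qquad\tilde u_j=\min\{u_{n+j},a_0\}.
\]
Truncation increases none of the terms, so $\mathcal T(u)\ge V(\frac12)+\mathcal T(\tilde u)$. Since $\tilde u_0=a_0$, the difference $\mathcal T(\tilde u)-\mathcal T(a)$ is a sum of nonnegative remainders. Using $p_0x\le\frac12a_0(\frac12-a_0)\le\frac1{32}$, we obtain
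\[
U\ge V(\tfrac12)-p_0x+U_0>0.05066-0.03125-0.0184>0.001 .
\]
This contradicts $U\le\eta$.

\emph{The soft mode keeps accelerating.} Let $-\mathcal S_n$ and $-\mathcal F_n$ be the first-order Taylor remainders of $s$ at $a_n$ and of $f$ at $d_n$. Since $L\phi=0$,
\[
\tfrac12\ddot q=\sum_{n\ge0}\phi_n\mathcal S_n(v_n)+\sum_{n\ge0}(\phi_n-\phi_{n+1})\mathcal F_n(v_n-v_{n+1})-\phi_0\mathcal F_{-1}(-2x).
\]
By concavity, $\mathcal F_n\ge0$ for $n\ge0$. By \eqref{f2}, $\mathcal F_{-1}\le0.48x^2$. The inequality $\sin2\pi(a_0+\theta x)\ge0.929(1-\theta)$ gives $\mathcal S_0\ge1.94x^2$.

For $n\ge1$ we have $\mathcal S_n\ge0$ if $v_n\ge0$. If $v_n<0$, then $\mathcal S_n\ge-\frac23\pi^2|v_n|^3\ge-1.78v_n^2$. By \eqref{U0}, the squares of the negative $v_n$ add up to at most $(0.45x^2+\eta)/0.26$. Since $0.394\cdot1.78\cdot0.45/0.26<1.22$,
\[
\tfrac12\ddot q\ge(1.94-0.48-1.22)\,\phi_0x^2-O(\eta).
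\]
By \eqref{U0}, $\ddot q\gtrsim\rho^2$ while $q\ge\rho$. So $q$ keeps increasing. It is bounded in the region, and the solution must therefore leave in bounded time.

All the final inequalities are strict. By continuity they persist for the region bounded by $u_0\le\frac12+\rho'$ and $u_n\le\frac12-\rho'$ for $n\geq 1$, if $\rho'$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Return to Step 5. The antisymmetric vector $v-v^\sharp$ and its time derivative have norm $O(\sqrt\eps)$ at $t_1$. On $[t_1,t_2]$,
\[
\|(\partial_t^2+L)(v-v^\sharp)\|=\|N(v)-N(v^\sharp)\|\lesssim(\eps+q)\,\|v-v^\sharp\| .
\]
By \eqref{run}, $\int_{t_1}^{t_2}(\eps+q)\,dt=O(1)$. Since $L_a>0$, Gronwall's inequality shows that the state at $t_2$ is within $O(\sqrt\eps)$ of its symmetrization.

By conservation of energy, the symmetrized state has excess energy $o(1)$ at $b=b_c$. By \eqref{run} and \eqref{exit}, it satisfies the other hypotheses of Lemma \ref{cross}. Over the bounded time $t_*$, the true solution stays within $O(\sqrt\eps)$ of the symmetric one. So both $u_0^\pm$ exceed $\frac12$ while $|u_n^\pm|<\frac12$ for all $n\ge1$.
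\end{proof}

\section{Summary}

We have proved that a small moving breather unpins a nearly marginal vacancy when its translational energy exceeds the value \eqref{law}, and is reflected harmlessly when it does not. The threshold is independent of the phase of the breather. It grows as the fourth power of the frequency of the lowest linear vacancy mode, and it is inversely proportional to the breather amplitude. The breather acts through the averaged force that it exerts on that mode, and no vacancy breather takes part. For $C=\frac12$ the double vacancy then splits in both directions.

The result is asymptotic, with $\wb\to1$ and $b-b_c$ of order $(1-\wb^2)^2$. It describes any fixed multiple of the collision time, and it does not follow the vacancies after the splitting. It does not cover the single vacancy at $C=\frac12$ and $\wb=0.9$, where the correlation with vacancy breathers found in \cite{C06} remains a numerical observation.

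\begin{thebibliography}{99}
\bibitem{MA} R.S. MacKay, S. Aubry, Nonlinearity 7 (1994) 1623.
\bibitem{CAT} D. Chen, S. Aubry, G.P. Tsironis, Phys. Rev. Lett. 77 (1996) 4776.
\bibitem{SAR} P. Sen, J. Akhtar, F.M. Russell, Europhys. Lett. 51 (2000) 401.
\bibitem{C03} J. Cuevas, C. Katerji, J.F.R. Archilla, J.C. Eilbeck, F.M. Russell, Influence of moving breathers on vacancies migration, Phys. Lett. A 315 (2003) 364.
\bibitem{C06} J. Cuevas, J.F.R. Archilla, B. S\'anchez-Rey, F.R. Romero, Interaction of moving discrete breathers with vacancies, Physica D 216 (2006) 115; arXiv:nlin/0311002.
\bibitem{C09} J. Cuevas \emph{et al.}, Interaction of moving discrete breathers with interstitial defects, arXiv:0907.4499.
\bibitem{Ter} D. Terentyev \emph{et al.}, Interaction of discrete breathers with primary lattice defects in bcc Fe, arXiv:1506.03507.
\bibitem{DSA} V.I. Dubinko, P.A. Selyshchev, J.F.R. Archilla, Reaction rate theory with account of the crystal anharmonicity, arXiv:1007.4800.
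\bibitem{Fer} S. Ferracin, D. Jin, V. Tournat, J.R. Raney, Phonon controlled mechanical memory via pinning and depinning of transition waves, arXiv:2603.02433.
\bibitem{BPP} D. Bambusi, S. Paleari, T. Penati, Existence and continuous approximation of small amplitude breathers in 1D and 2D Klein--Gordon lattices, arXiv:0909.3467.
\bibitem{Tes} G. Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, AMS, 2000.
\bibitem{Kato} T. Kato, Math. Ann. 162 (1966) 258.
\bibitem{KM} M. Kowalczyk, Y. Martel, Asymptotic analysis of small energy breathers for the nonlinear Klein--Gordon equation, arXiv:2511.20553.
\bibitem{KSM} P. Kirrmann, G. Schneider, A. Mielke, Proc. Roy. Soc. Edinburgh A 122 (1992) 85.
\bibitem{SW} A. Soffer, M.I. Weinstein, Invent. Math. 136 (1999) 9.
\bibitem{KT} H. Koch, D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, arXiv:2008.13352, Section 8.
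\bibitem{ZS} V.E. Zakharov, A.B. Shabat, Sov. Phys. JETP 34 (1972) 62.
\bibitem{Gor} J.P. Gordon, Opt. Lett. 8 (1983) 596.
\end{thebibliography}

\end{document}
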